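# Directed immersions of open Riemann surfaces: a sharp Oka principle, completeness and properness

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

### Known results

Let $A\subset\mathbb C^n$ be the cone over a connected projective manifold $Y\subset\mathbb P^{n-1}$ lying in no hyperplane, and put $A_*=A\setminus\{0\}$. Alarcón and Forstnerič [AF1] proved that if $Y$ is Oka, then immersions of open Riemann surfaces with derivative in $A_*$ satisfy the Oka principle with approximation, and can be made injective. They obtained *proper* embeddings [AF1, Theorem 8.1] under an additional hypothesis for $i=1,2$:

**(H)** $A\cap\{z_i=1\}$ is Oka, and $z_i:A_*\to\mathbb C$ has a local holomorphic section near $0$.

Later work added interpolation [AC], parameters [FL] and poles [AV]. In [AC, AV], properness on arbitrary surfaces still requires (H), and even completeness requires it for one coordinate. Algebraic immersions of affine curves are treated in [AL]. Among cones depending on the base point, Legendrian curves [AFL1] and null curves in $SL_2(\mathbb C)$ [AH] have been handled separately. Alarcón and Vrhovnik [AV] ask whether the results of [AF1] hold for Oka-1 cones.

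A connected complex manifold $Y$ is *Oka-1* [AF2] if the following holds. Let $M$ be an open Riemann surface, $K\subset M$ a compact Runge set and $\Lambda\subset M$ a closed discrete set. Every continuous map $M\to Y$ that is holomorphic near $K\cup\Lambda$ is homotopic to holomorphic maps that approximate it on $K$ and agree with it to given finite orders on $\Lambda$. Oka manifolds are Oka-1.

### New results

Let $G$ be a connected complex Lie group of dimension $n\ge2$, with Lie algebra $\mathfrak g$ and a left-invariant Hermitian metric. Let $Y\subset\mathbb P(\mathfrak g)$ be a connected, locally closed complex submanifold of dimension $m$. Assume that its cone $A_*\subset\mathfrak g\setminus\{0\}$ generates $\mathfrak g$ as a Lie algebra.

Fix a nowhere vanishing holomorphic 1-form $\theta$ on $M$. A holomorphic map $F$ into $G$ is an *$A$-immersion* if $F^{-1}dF=f\theta$ with $f$ taking values in $A_*$. We always denote this map by the corresponding lower-case letter.

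A *datum* consists of $M,K,\Lambda$ as above, a function $k:\Lambda\to\mathbb N$, and a continuous map $(F_0,f_0):M\to G\times A_*$. Near $K\cup\Lambda$ this map must be holomorphic and satisfy $F_0^{-1}dF_0=f_0\theta$.

**Theorem 1.** *The following are equivalent.*

1. *$Y$ is Oka-1.*
2. *For every datum there are $A$-immersions $F:M\to G$ that approximate $F_0$ arbitrarily well on $K$, agree with $F_0$ to order $k(\lambda)$ at each $\lambda\in\Lambda$, and have $(F,f)$ homotopic to $(F_0,f_0)$.*
3. *Statement 2 holds with $F$ complete, and also injective if $n\ge3$ and $F_0|_\Lambda$ is injective.*

**Theorem 2.** *Suppose that $Y$ is compact, Oka-1 and uniruled. Let $\pi:G\to\mathbb C^2$ be any surjective holomorphic homomorphism such that $\pi\circ F_0|_\Lambda$ is proper. Then $F$ in Theorem 1(3) can be chosen with $\pi\circ F$ proper.*

**Theorem 3.** *Suppose that $G=\mathbb C^n$, $Y$ is an abelian variety and $\Lambda$ is finite. Then $F$ in Theorem 1(3) can be chosen proper.*

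**Corollary 4.** *Let $G=\mathbb C^n$, $n\ge3$, and let $Y$ be a compact curve. Runge approximation holds for $A$-immersions if and only if $Y$ has genus at most one. In that case the approximants can be chosen to be proper embeddings. In particular, for every Oka cone in $\mathbb C^3$, approximation by proper embeddings holds without (H).*

Theorem 1 answers the question of [AV] for the Oka principle and desingularization theorem of [AF1], and shows that Oka-1 is necessary. It covers all left-invariant cones as above, including bracket-generating distributions. This is the left-invariant case of the base-point problem in [AF1, §2]. Its completeness statement is new already for Oka cones in $\mathbb C^n$.

Theorem 2 contains [AF1, Theorem 8.1], because (H) forces $Y$ to be uniruled. Otherwise its smooth projective models have pseudoeffective canonical class [BDPP]. Every hyperplane complement in $Y$ is then of log general type, so it is not dominable [Sa] and hence not Oka.

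Theorem 2 also applies to every rationally connected $Y$, since these are Oka-1 by [DGX] (see also [ADGWX]). Condition (H) can fail for *every* hyperplane. For example, a general rational curve of degree $d\ge6$ in $\mathbb P^3$ meets every plane in at least three distinct points: a general $\mathbb P^3\subset\mathbb P^d$ misses the surface of divisors supported at two points. It likewise fails for all cones in Theorem 3, such as $z_1^3+z_2^3+z_3^3=0$.

I do not prove properness for all Oka-1 cones, and I do not recover the properness theorem of [AH] or the parametric results of [FL].

### Sources of the methods

Period correction and general position follow [AF1]. The use of scalar multipliers comes from Gunning–Narasimhan and [AFL2]. Section 3 adapts the Chow–Rashevskii argument. Lemma 5.1 is inspired by Ivrii's work on derivatives of inner functions [I]. Lemma 6.2 combines the smoothing of attached rational curves with the gluing of sprays [F]. Pushing a boundary with high powers of a function is the classical Riemann–Hilbert device.

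## 2. Standard tools

We use the Behnke–Stein and Bishop–Mergelyan theorems freely. A map from a smoothly bounded Runge compact into a connected manifold extends continuously to $M$, since only handles of index $0$ and $1$ need be attached. We also use the following facts.

**(M)** Let $\Sigma\subset M$ be a smoothly bounded compact set with finitely many disjoint arcs attached transversely. A continuous map from $\Sigma$ to a complex manifold, holomorphic in the interior, is a uniform limit of maps holomorphic near $\Sigma$. Finitely many interior jets can be preserved [AFL3, §1.13].

**(S)** Let $f$ be a holomorphic map into $A_*$ near a compact set $L\subset M$. There is a holomorphic map $\sigma(x,\xi)\in A_*$, for $x$ near $L$ and $\xi$ in a ball of $\mathbb C^{m+1}$, such that $\sigma(x,0)=f(x)$ and each $\sigma(x,\cdot)$ is an open embedding. This follows from Siu's theorem and the triviality of $f^*TA_*$ [F, Chapter 3].

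**(C)** Let $U_i\Subset O\Subset M$ be finitely many coordinate discs with disjoint closures, and $U_i'\subset U_i$ closed concentric discs. A bounded holomorphic function $c$ on $\bigcup(U_i\setminus U_i')$ splits as $c=T_0c-T_1c$. Here $T_0c$ is holomorphic on $O\setminus\bigcup U_i'$, $T_1c$ is holomorphic on $\bigcup U_i$, and $T_0,T_1$ are bounded linear operators in the sup norm, given by Cauchy integrals with a Behnke–Stein kernel. Subtracting an interpolating function from both, we can make $T_0c$ vanish to given orders at finitely many points outside the discs.

**(O)** If $Y$ is Oka-1, every holomorphic map $f$ into $A_*$ near a Runge compact $L$ can be approximated near $L$ by holomorphic maps $M\to A_*$, preserving finitely many jets.

To prove (O), approximate the projectivization $[f]$, with jets, by a map $M\to Y$. Lift this to $g:M\to A_*$, using the triviality of line bundles on $M$. Near $L$ choose a holomorphic $\mathfrak g^*$-valued function $\ell$ with $\ell(f)=1$. Then $g/\ell(g)$ approximates $f$ and has the right jets. Finally approximate $1/\ell(g)$, with jets, by a holomorphic map $M\to\mathbb C^*$.

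## 3. Directed paths

Let $\widetilde G$ be the universal cover of $G$. For continuous $g:[0,1]\to\mathfrak g$, solve $F_g^{-1}F_g'=g$ in $\widetilde G$ with $F_g(0)=1$, and put $\operatorname{Hol}(g)=F_g(1)$. Differentiating the equation gives
$$
\frac{d}{dt}\Big|_{t=0}\operatorname{Hol}(e^{tu}g)\operatorname{Hol}(g)^{-1}=\int_0^1u\operatorname{Ad}(F_g)g\,ds.\tag{1}
$$
Call $g$ *full* if the vectors $\operatorname{Ad}(F_g(s))g(s)$ span $\mathfrak g$. Equivalently, (1) is surjective on continuous functions $u$ supported in $(0,1)$.

A *word* is a finite sequence $(v_1,\dots,v_p)$ in $\mathfrak g\setminus\{0\}$. Its *product* is $\exp v_1\cdots\exp v_p\in\widetilde G$. It is *regular* if $t\mapsto\prod\exp(t_jv_j)$ is a submersion at $(1,\dots,1)$. A word containing a regular block is regular.

**Lemma 3.1.** *If $X=\mathbb C^*X\subset\mathfrak g\setminus\{0\}$ generates $\mathfrak g$, there are regular words in $X$ with product $1$ and $\sum|v_j|$ arbitrarily small.*

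*Proof.* The products of words in $X$ form a group $H$. The span of $\operatorname{Ad}(H)X$ contains $X$ and is $\operatorname{ad}(X)$-invariant, so it is $\mathfrak g$. Choose a basis $\operatorname{Ad}(b_i)w_i$ with $b_i\in H$ and $w_i\in X$. There is a word in which each $w_i$ follows an initial block with product $b_i$, and this word is regular.

By analyticity, $(t_1v_1,\dots,t_pv_p)$ is regular for suitable arbitrarily small nonzero $t_j$. Append $(-t_pv_p,\dots,-t_1v_1)$. ∎

**Lemma 3.2.** *Let $g:[0,1]\to\mathfrak g\setminus\{0\}$ be continuous and $0<s_1<\dots<s_p<1$. Let $v_j\in\mathbb C^*g(s_j)$ form a regular word with product $a$. There is a continuous $u$ with $u(0)=u(1)=0$ such that $e^ug$ is full and $\operatorname{Hol}(e^ug)=a$.*

*The path $(F_{e^ug},g)$ can be kept arbitrarily near the following broken path: its second component follows $g$, and its first is stationary except that at each $s_j$ it runs along a left translate of $\exp(sv_j)$, $0\le s\le1$.*

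*Proof.* Take intervals $I_j$ shrinking to $s_j$. Choose $u$ vanishing at $0$ and $1$ and constant on each $I_j$, with $|I_j|e^ug(s_j)=v_j$. Make the integral of $|e^u|$ off these intervals tend to zero.

Fix bump functions $\chi_j$ with disjoint supports in $(0,1)$, equal to $1$ near $s_j$. The holomorphic maps $\tau\mapsto\operatorname{Hol}(e^{u+\sum\tau_j\chi_j}g)$ converge locally uniformly to $\prod\exp(e^{\tau_j}v_j)$. Hence they take the value $a$ at submersive points $\tau\to0$. Fullness follows from (1), and the paths converge to the broken path by construction. ∎

Call an open set $\Omega\subset G\times A_*$ *admissible* if it is invariant under $(a,v)\mapsto(a,tv)$ for $t\in\mathbb C^*$, and its preimage $\widetilde\Omega$ in the universal cover of $G\times A_*$ is connected. The whole space is admissible.

**Lemma 3.3.** *Every path in $G\times A_*$ with endpoints in an admissible $\Omega$ is homotopic, with fixed endpoints, to a path $(F,f)$ in $\Omega$ with $F^{-1}F'=f$ and $f$ full.*

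*Proof.* Consider broken paths in $\widetilde\Omega$ made of two kinds of pieces: paths with constant first component, and runs $s\mapsto(a\exp(stv),v)$ with $t\in\mathbb C^*$. Being joined by a broken path is an equivalence relation.

Every nonempty open subset of $A_*$ has the same linear span as $A_*$, so it generates $\mathfrak g$. By Lemma 3.1, each point of $\widetilde\Omega$ lies on a small closed broken path whose runs form a regular word. Varying these runs shows that the equivalence classes are open.

Thus any two points of $\widetilde\Omega$ are joined by a broken path with a regular word. Apply this to the endpoints of a lift of the given path, and use Lemma 3.2. ∎

## 4. Solutions on compact domains

Until the proof of the converse in Section 8, $Y$ is Oka-1 and a datum is fixed.

A *domain* is a smoothly bounded compact Runge set $V\subset M$ such that $bV\cap\Lambda=\emptyset$ and every component meets $\Lambda$. Put $E=\Lambda\cap V$. A *spine* is a piecewise smooth embedded graph $\Gamma\subset\mathring V$ with vertex set $E$ onto which $V$ deformation retracts. One obtains a spine from a bouquet of loops in each component by adding arcs to the remaining points of $E$. Spines are Runge.

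For domains $W\subset\mathring V$, we call $V\setminus\mathring W$ a *collar* if it misses $\Lambda$ and consists of annuli, each joining $bW$ to $bV$.

A *solution* on $V$ is an $A$-immersion $F$ near $V$ such that:

- at each $\lambda\in E$, we have $F(\lambda)=F_0(\lambda)$ and $f$ has the same $k(\lambda)$-jet as $f_0$;
- along each path in $V$ with endpoints in $E$, $(F,f)$ is homotopic to $(F_0,f_0)$ with fixed endpoints.

Write $\operatorname{Hol}_\gamma f$ for the holonomy of $f\theta$ along $\gamma$. A holomorphic map $f$ into $A_*$ with the right jets comes from a unique solution exactly when every edge $\gamma$ of a spine satisfies
$$
f\circ\gamma\simeq f_0\circ\gamma\ \text{ with fixed endpoints},\qquad\operatorname{Hol}_\gamma f=a_\gamma.\tag{2}
$$
Here $a_\gamma=\alpha(0)^{-1}\alpha(1)$ for a lift $\alpha$ of $F_0\circ\gamma$ to $\widetilde G$.

**Lemma 4.1 (correction).** *Let $f:\Gamma\to A_*$ be continuous, equal to $f_0$ on $E$, full on each edge, and satisfy (2). There is a finite-dimensional space $\mathcal U\subset\mathcal O(M)$ of functions with zero $k$-jets on $E$ such that $u\mapsto(\operatorname{Hol}_\gamma e^uf)_\gamma$ is a submersion at $0\in\mathcal U$.*

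*If a holomorphic map $g$ into $A_*$ near $V$ has the right jets and is close to $f$ on $\Gamma$, then $e^ug$ comes from a solution for some $u\in\mathcal U$ with $\|u\|=O(\|g-f\|_\Gamma)$.*

*Proof.* By (1), finitely many continuous functions supported inside the edges give a submersion. Approximate them on $\Gamma$ by functions in $\mathcal O(M)$ with zero $k$-jets on $E$. Then apply the implicit function theorem with parameter $g|_\Gamma$. The first condition in (2) is open. ∎

The factor $e^u$ is close to $1$ on all of $V$, however large $g$ is away from $\Gamma$.

Fix a set $Y^0\subset Y$ whose complement is a proper closed analytic subset. It is specified in Section 6 for Theorem 2, and is $Y$ otherwise. A solution is *generic* if, on each component, $\operatorname{Ad}(F)f$ spans $\mathfrak g$ and $[f]$ meets $Y^0$. By the identity theorem, a generic solution is full on every arc. A solution on a connected domain that closely approximates a generic one on an open set is again generic.

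**Lemma 4.2.** *Every solution can be approximated by generic solutions.*

*Proof.* We may assume $V$ connected. In a coordinate with $dz=\theta$, put $D=d/dz+\operatorname{ad}f$. The Wronskian of $\operatorname{Ad}(F)f$ is a nonvanishing multiple of $\det(f,Df,\dots,D^{n-1}f)$.

This determinant is a holomorphic function on the connected manifold $J$ of $(n-1)$-jets of curves in $A_*$. It is not identically zero, because Lemma 3.3 and (M) give a full holomorphic curve near $[0,1]$. So there is a proper analytic subset $J_0\subset J$ containing all jets of all nongeneric solutions.

Let $q$ be $n$ times the number of edges, and choose $q+1$ points in $\mathring V\setminus E$. By (S) and interpolation, $f$ is the member $t=0$ of a finite-dimensional holomorphic family $f_t$ with fixed jets on $E$, whose jets at these points define a submersion to $J^{q+1}$.

The preimage of $J_0^{q+1}$ has codimension at least $q+1$. The equations (2) define an analytic set through $0$ of codimension at most $q$. The latter set therefore contains parameters of generic solutions arbitrarily near $0$. ∎

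**Lemma 4.3 (extension).** *Let $V\subset\mathring V'$ be domains, with $V'$ connected and $\Lambda\cap V'\subset V$. Let $F$ be a solution on $V$, full on all edges of a spine, with $(F,f)(bV)$ contained in an admissible $\Omega$.*

*Then $F$ can be approximated on $V$ by solutions $\tilde F$ on $V'$ such that $(\tilde F,\tilde f)(W\setminus\mathring V)\subset\Omega$ for some domain $W\supset V$ for which $V'\setminus\mathring W$ is a collar.*

*Proof.* Attach disjoint arcs to $V$ to obtain a deformation retract $\Sigma$ of $V'$. Prolong them inside $V$ to new edges completing the spine of $V$ to a spine of $V'$. Lemma 3.3 extends $(F,f)$ over the arcs, within $\Omega$, so that the new edges are full and satisfy (2). Apply (M), (O) and Lemma 4.1. Take for $W$ a thin regular neighbourhood of $\Sigma$. ∎

**Lemma 4.4.** *If $n\ge3$ and $F_0|_\Lambda$ is injective, a generic solution on a connected domain $V$ can be approximated by injective solutions.*

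*Proof.* There is an open neighbourhood $O\subset V\times V$ of the diagonal and of $E\times E$ in which nearby solutions have no double points. Let $(x,y)\notin O$. In a slightly larger domain, choose a spine avoiding those of $x,y$ that are not in $E$, and add edges leading to these points. The proof of Lemma 4.1 applies to this graph.

We obtain a space $\mathcal U$ in which the functions $u$ giving solutions $F_u$ form a manifold $\mathcal S$ near $0$. The map $u\mapsto F_u(x)^{-1}F_u(y)$ is a submersion on $\mathcal S$. These properties persist when $\mathcal U$ is enlarged, so by compactness one space works for all $(x,y)\notin O$.

The triples $(u,x,y)$ with $F_u(x)=F_u(y)$ and $(x,y)\notin O$ then lie in a manifold of dimension $\dim\mathcal S+2-n<\dim\mathcal S$. Almost every small $u\in\mathcal S$ gives an injective solution. ∎

**Lemma 4.5 (lemniscates).** *Let $V$ be connected and $V\setminus\mathring W$ a collar. Let $O$ be an open neighbourhood of $W$ and $L\subset\mathring V$ a compact set. There are $\phi\in\mathcal O(\mathring V)$ vanishing on $E$ and numbers $0<\rho<1<r$ such that, with $D_t=\{|\phi|\le t\}$:*

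- *for $\rho\le t\le r$, $D_t$ is a domain and $V\setminus\mathring D_t$ is a collar;*
- *$d\phi\ne0$ on $D_r\setminus\mathring D_\rho$;*
- *$W\subset\mathring D_\rho$, $D_1\subset O$ and $L\subset\mathring D_r$.*

*Proof.* Let $v$ equal $0$ on $W$ and $1$ on $bV$, and be harmonic in between. It has no critical points on the open annuli. It equals $1$ plus the negative Green potential of a positive measure on $bW$.

Approximate this measure by finitely many positive rational point masses, and add small rational masses on $E$. The resulting subharmonic function $v'$ is $C^1$-close to $v$ on $\{v\ge\varepsilon\}$, for any fixed $\varepsilon>0$. By the maximum principle, $v'<2\varepsilon$ on $\{v\le\varepsilon\}$.

Choose $l\in\mathbb N$ and $\psi\in\mathcal O(M)$ with $lv'-\log|\psi|$ harmonic on $\mathring V$. Adding a small harmonic function to $v'$ puts the conjugate periods of this difference in $2\pi\mathbb Q$. A positive multiple of $v'$ is then $\log|\phi|$ for a holomorphic $\phi$. Take $\varepsilon$ small and multiply $\phi$ by a suitable constant. ∎

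Small changes of this constant and of $r$ make $bD_1$ and $bD_r$ avoid any given finite set. When using this lemma we take the spine inside $W$.

## 5. Completeness

We first build a barrier using a multiplier with essential singularities. We then replace each singularity by a cluster of zeros of one component of the derivative. Property (O) can force such zeros, but it also creates uncontrolled ones. The next lemma handles an arbitrary cluster.

Let $\mathbb D$ be the unit disc, fix $c>0$, and put
$$S(w)=\exp\Big(-c\,\frac{1+w}{1-w}\Big).$$

**Lemma 5.1.** *Let $\varepsilon_j\to0$. Let $Z_j$ be a finite effective divisor in $\overline{\mathbb D}\cap\{|w-1|<\varepsilon_j\}$ with multiplicity greater than $(2/\varepsilon_j)^4$ at $1-\varepsilon_j/2$. For large $j$ there are round discs $H_j\Subset\mathbb D$ tending to $\mathbb D$, and rational functions $B_j,Q_j$ without poles on $\overline H_j$, such that:*

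- *$B_j\to S$ and $Q_j\to S'$ locally uniformly on $\mathbb C\setminus\{1\}$;*
- *$|B_j|=1$ on $bH_j$, and $|Q_j|\ge|B_jB_j'|$ on $\overline H_j$;*
- *on $\overline H_j$, the zero divisor of $Q_j$ is $Z_j$.*

*Proof.* We omit $j$. Implied constants are independent of $j$, and points are counted with multiplicity.

*Choice of the disc.* Choose $t\in(1-\varepsilon,1)$ with
$$\sum_{a\in Z}(t-|a|)_+^4=1.\tag{3}$$
For $y=2^{-i}\varepsilon$, $i\ge1$, divide the ring $y\le t-|a|<2y$ into $O(1/y)$ boxes of angular width at most $y$. If each box contained at most $y^{-2}$ points of $Z$, the sum (3) would be $O(\sum y)=O(\varepsilon)$. So some box contains more than $y^{-2}$ points.

Choose $\xi$ with $|\xi|=t$ on a ray through this box. The box lies within $3y$ of $\xi$, and $Z$ lies within $4\varepsilon$ of $\xi$. The disc of radius $t-\varepsilon$ internally tangent to $\{|w|=t\}$ at $\xi$ is
$$H^0=\{a:(t-\varepsilon)(t^2-|a|^2)>\varepsilon|a-\xi|^2\}.$$
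Points of $Z\cap H^0$ therefore satisfy $t-|a|\ge|a-\xi|^3/8$. By (3),
$$\#\{a\in Z\cap H^0:|a-\xi|\ge s\}=O(s^{-12}).\tag{4}$$

For a concentric disc $H\subset H^0$ with centre $p$ and radius $\tau$, consider $\sum_{a\in Z\cap H}\log(\tau/|a-p|)$. This is continuous in $\tau$ and vanishes for $\tau=1-3\varepsilon$. For $H=H^0$ it exceeds $1/(2y)$, because the chosen box lies in $H^0$ at distance at least $y/2$ from its boundary. Choose $H$ so that the sum is $c+o(1)$ and $Z\cap bH=\emptyset$.

After an affine change tending to the identity, we may assume $H=\mathbb D$. Let $B$ be the Blaschke product with zeros $Z\cap H$ and $B(0)>0$. As $a\to1$, the logarithm of its factor at $a$ is
$$-(1-|a|)\Big(\frac{1+w}{1-w}+o(1)\Big),$$
locally uniformly for $w\ne1$. Hence *finite Blaschke products whose zeros tend to $1$, and whose values at $0$ are positive and tend to $e^{-c}$, converge to $S$ off $1$.* In particular $B\to S$.

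*The mean of $\log|B'|$.* On the unit circle,
$$|B'(\zeta)|=\sum_a\frac{1-|a|^2}{|\zeta-a|^2},$$
which is bounded below by a positive constant. Let $C_s$ be the part of the circle where $s\le|\zeta-\xi|<2s$. The zeros within $s/2$ of $\xi$ contribute $O(s^{-2})$ to $|B'|$ on $C_s$. Every other zero contributes at most $2\pi$ to its integral. By (4), $\int_{C_s}|B'|=O(s^{-12})$.

Since $\log x\le13\log(1/s)+s^{13}x$, we get
$$\int_{C_s}\big|\log|B'|\big|=O(s\log(1/s))\qquad(s\le1/2).$$
This bound is summable over dyadic $s$. Away from $1$ we have $B'\to S'$ uniformly, and $\xi\to1$. So the mean of $\log|B'|$ on the circle tends to the mean of $\log|S'|=\log(2c/|1-\zeta|^2)$, which is $\log2c$.

*Definition of $Q$.* Let $I$ be the Blaschke product formed with the zeros of $B'$ in $\mathbb D$, with $I(0)>0$. These zeros tend to $1$, since $S'$ has no zeros. By Jensen's formula,
$$\log I(0)\to\log(2ce^{-c})-\log2c=-c.$$
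Thus $I\to S$. The function $Q=BB'/I$ has all the stated properties. ∎

**Proposition 5.2.** *Let $F$ be a generic solution on a connected domain $V$, and let $L\subset\mathring V$ be compact. Then $F$ can be approximated on $L$ by solutions on $V$ for which every path from $L$ to $bV$ has length greater than $1$.*

*Proof.* As $\dim Y>0$, there is a linear form $\ell$ of norm one that vanishes at some $v_0\in A_*$ and has $\omega:=\ell(f)\theta\not\equiv0$. Apply Lemma 4.5 with $W\supset L\cup E$. Adjusting $\phi$ and increasing $\rho$, we may assume that $|d\phi|\le C|\omega|$ on $D_1\setminus\mathring D_\rho$.

Put $w=\phi^N$, take $c=N$ in the definition of $S$, and let
$$h=\frac{S'(w)}{S'(0)}=(1-w)^{-2}\exp\Big(-\frac{2Nw}{1-w}\Big).$$
Then $h\to1$ on $D_\rho$ as $N\to\infty$, and $h-1$ vanishes to order at least $N$ on $E$. Fix a large $N$.

Around the finitely many points of $bD_1$ where $w=1$, choose small discs $U_i\supset U_i'$ as in (C), with coordinate $w$. Take them disjoint from $D_\rho$ and from the zeros of $\omega$.

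Let $\varepsilon_j\to0$. The set
$$L_j=D_1\setminus\bigcup_i\{x\in U_i:|w-1|<\varepsilon_j\}$$
is Runge. By (O), choose $g_j:M\to A_*$ approximating $f$ on $L_j$ with errors tending to zero. Require $g_j$ to agree with $f$ to high order on $E$ and at the zeros of $\omega$ in $D_1$. Require it also to agree with the constant $v_0$ to order greater than $(2/\varepsilon_j)^4$ at the point $w=1-\varepsilon_j/2$ of each $U_i$.

With $\omega_j=\ell(g_j)\theta$, we can ensure that $\sup_{L_j}|\omega_j/\omega-1|\to0$. Apply Lemma 5.1 to the zeros of $\omega_j$ in $U_i\cap D_1$, obtaining $H_{ij},B_{ij},Q_{ij}$.

The functions $c_j=\log(Q_{ij}(w)/S'(w))$ tend to zero on the annuli $U_i\setminus U_i'$. Split them by (C), with $T_0c_j$ vanishing to high order on $E$. The formulas
$$h_j=e^{T_0c_j}h\ \text{ off }\bigcup U_i',\qquad h_j=e^{T_1c_j}Q_{ij}(w)/S'(0)\ \text{ on }U_i$$
define a meromorphic function near $D_1$.

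Let $D^j$ be $D_1$ with the sets $\{x\in U_i:w\notin\overline H_{ij}\}$ removed. These sets are connected and meet $M\setminus D_1$, so $D^j$ is Runge. On $D^j$ the forms $h_j\omega$ and $\omega_j$ have the same divisor. Therefore
$$\hat g_j=(h_j\omega/\omega_j)\,g_j$$
is holomorphic near $D^j$ with values in $A_*$. It has the right jets, tends to $hf$ on $D_\rho$, and satisfies $|\hat g_j\theta|\ge|h_j\omega|$.

Take a cutoff $0\le\eta\le1$ supported in $\bigcup U_i$ and equal to $1$ near $\bigcup U_i'$. Put
$$\chi_j=(1-\eta)|S(w)|^2+\eta|B_{ij}(w)|^2.$$
For large $j$, we have $\chi_j<1/4$ on $D_\rho$ and $\chi_j>3/4$ on $bD^j$. The term of $d\chi_j$ containing $d\eta$ tends to zero, while $h_j$ stays away from zero on the support of $d\eta$. Since $|S'(0)|=2Ne^{-N}$, Lemma 5.1 gives
$$|d\chi_j|\le3|S'(0)h_j\,dw|\le6CN^2e^{-N}|h_j\omega|\qquad\text{on }D^j\setminus\mathring D_\rho.$$
So paths in $D^j$ from $D_\rho$ to $bD^j$ have $|\hat g_j\theta|$-length at least $e^N/(12CN^2)$. This exceeds $2$ if $N$ was chosen large.

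Approximate $\hat g_j$ on $D^j$ by (O), preserving jets, and apply Lemma 4.1. ∎

## 6. Pushing the boundary: uniruled cones

We define a function $\delta$ on $G\times A_*$. In the setting of Theorem 2, let $\delta(a,v)$ be the distance from $0$ to the projected tangent line:
$$\delta(a,v)=|\det(\pi a,\pi_*v)|/|\pi_*v|,$$
with $\delta=0$ where $\pi_*v=0$. In the setting of Theorem 3, put $\pi=\mathrm{id}$ and $\delta(a,v)=\operatorname{dist}(a,A)$.

In both cases write $P=\pi\circ F$ and $\delta_F=\delta(F,f)$. Note that $|P|\ge\delta_F$.

**Proposition 6.1.** *In either setting, let $F$ be a generic solution on a connected domain $V$. Let $V\setminus\mathring W$ be a collar, $L\subset\mathring V$ a compact set, and $R'>0$.*

*Then $F$ can be approximated on $W$ by solutions $\tilde F$ on connected domains $V^*\subset V$ with $W\cup L\subset\mathring V^*$ and $\delta_{\tilde F}>R'$ on $bV^*$. If $\delta_F>R>0$ on $bW$, we can also ensure that $|\pi\circ\tilde F|>R$ on $V^*\setminus\mathring W$.*

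This section treats the uniruled case. There is a dominant morphism $T\times\mathbb P^1\to Y$ with $T$ smooth and irreducible of dimension $m-1$. Let $d\ge1$ be the degree of its curves, and let $Y^0$ be the image of its étale locus.

The tautological bundle pulls back to $\mathcal O(-d)$ locally over $T$. So for every $v\in A_*$ over $Y^0$ there is a holomorphic map
$$\Psi:\mathbb B^{m-1}\times(\mathbb C^2\setminus\{0\})\to A_*$$
that is a homogeneous polynomial of degree $d$ in the second variable, and is locally biholomorphic at $(0,(1,0))$ with value $v$ there.

**Lemma 6.2 (removing branch points).** *Let $f$, with values in $A_*$, and a function $h$ be holomorphic near a domain $D$. Suppose that the zeros $x_i$ of $h$ lie in $\mathring D\setminus E$ and satisfy $[f(x_i)]\in Y^0$. Then $h^df$ is a uniform limit on $D$ of holomorphic maps into $A_*$ with the same $k$-jets on $E$.*

*Proof.* Take $\sigma$ from (S). On a small disc $U_i$ about $x_i$, and for small $\xi$, write $\sigma=\Psi(b(x,\xi),s(x,\xi))$ with the first component of $s$ nowhere zero. For $\varepsilon\neq0$ the vector $hs+(0,\varepsilon)$ never vanishes. Hence
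$$\sigma_\varepsilon=\Psi\big(b,\,hs+(0,\varepsilon)\big)$$
takes values in $A_*$, and it tends to $h^d\sigma$ as $\varepsilon\to0$.

On the annuli $U_i\setminus U_i'$ we can therefore write
$$\sigma_\varepsilon(x,\xi)=h(x)^d\sigma(x,\xi+c_\varepsilon(x,\xi)).$$
On a smaller $\xi$-ball, $c_\varepsilon$ and its $\xi$-derivative tend uniformly to zero. With the operators from (C), the contraction principle solves $c=c_\varepsilon(\cdot,T_1c)$, and $c\to0$.

The maps $h^d\sigma(\cdot,T_0c)$ and $\sigma_\varepsilon(\cdot,T_1c)$ agree on the annuli. Together they give the required map. ∎

*Proof of Proposition 6.1 for Theorem 2.* Apply Lemma 4.5. If $R$ is given, choose $O$ with $\delta_F>R$ on $\overline O\setminus\mathring W$.

On $X=D_r\setminus\mathring D_\rho$ use the local coordinate $z=\log\phi$. Each point of $X$ is joined to $bD_\rho$ by a horizontal segment in this coordinate. Put $q=dP/dz$.

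Since $F$ is generic and $\pi_*\operatorname{Ad}(F)f=\pi_*f$, the two components of $q$ are linearly independent. We may thus assume that $\det(q,q')\ne0$ on $bD_r$ and $[f](bD_1)\subset Y^0$.

Approximate $(1+\phi^N)^df$ within $\rho^N$ on $D_r$ by Lemma 6.2, and apply Lemma 4.1. We obtain solutions $F_N$ on $D_r$ with
$$f_N=(1+\phi^N)^df+O(\rho^N\mu),\qquad\mu=\max(1,|\phi|)^{dN}.$$
On $D_\rho$ they converge to $F$ at the rate $O(\rho^N)$. Put $P_N=\pi\circ F_N$. Integration by parts along horizontal segments gives, for every fixed $l\ge0$ and uniformly on $X$,
$$
P_N=P+\sum_{j=1}^d\binom dj\phi^{jN}\sum_{i=0}^l\frac{(-1)^iq^{(i)}}{(jN)^{i+1}}+O(\mu N^{-l-2}).\tag{5}
$$
Fix $r_1\in(1,r)$ with $D_{r_1}\subset O$.

*The region $\rho\le|\phi|\le r_1$.* This matters only if $R$ is given, and then $q\ne0$ here. With $l=0$, formula (5) reads $P_N=P+t_Nq+O(\mu/N^2)$ for a scalar function $t_N$.

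Where $\mu\le N^{3/2}$, this gives $|P_N|\ge\delta_F-o(1)>R$. Where $\mu>N^{3/2}$, we have $|t_N|\sim\mu/(dN)$, so $|P_N|\to\infty$ uniformly.

*The region $r_1\le|\phi|\le r$.* With $\nu=dN$, formula (5) becomes
$$\phi^{-\nu}P_N=\sum_{i=0}^l(-1)^i\nu^{-i-1}q^{(i)}+O(\nu^{-l-2}).\tag{6}$$
We claim that $|P_N|\to\infty$ uniformly. Otherwise, along a subsequence, $P_N(x_N)$ is bounded and $x_N\to x$. The left side of (6) at $x_N$ is then exponentially small.

Centre $z$ at $x$. After a linear change in $\mathbb C^2$, we have $q=(z^a+\cdots,\,z^b+\cdots)$ with $0\le a<b$. Take $l=b$ and put $z_N=z(x_N)$.

If $|\nu z_N|\to\infty$, the first component on the right of (6) is $\nu^{-1}z_N^a(1+o(1))$. This is not exponentially small.

So we may assume $\nu z_N\to s\in\mathbb C$. Multiply the two components of (6) by $\nu^{a+1}$ and $\nu^{b+1}$, respectively, and pass to the limit. We get $e_a(-s)=e_b(-s)=0$, where $e_p(t)=\sum_{i\le p}t^i/i!$. By Schur's theorem [Sc], $e_b$ is irreducible over $\mathbb Q$, so it has no zero in common with $e_a$. This proves the claim.

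*The boundary.* On $bD_r$ we have
$$\phi^{-\nu}P_N=q/\nu-q'/\nu^2+O(\nu^{-3}),\qquad\phi^{-\nu}P_N'=q+O(\nu^{-3}).$$
Thus $\delta_{F_N}\sim r^\nu\nu^{-2}|\det(q,q')|/|q|\to\infty$. Take $V^*=D_r$ and $N$ large. ∎

## 7. Pushing the boundary: abelian varieties

*Proof of Proposition 6.1 for Theorem 3.* By the Appell–Humbert theorem, the embedding of $Y$ lifts to a holomorphic map $\Theta:\mathbb C^m\to A_*$ with
$$\Theta(\xi+\lambda)=\chi(\lambda)e^{\langle\xi,\lambda\rangle+|\lambda|^2/2}\Theta(\xi)$$
for lattice vectors $\lambda$. Here $|\chi|=1$, and $\langle\,,\rangle$ is a positive Hermitian form, linear in the first variable. Put
$$\Theta_\xi(\eta)=e^{-\langle\eta,\xi\rangle-|\xi|^2/2}\Theta(\xi+\eta).$$
Up to a unimodular constant, $\Theta_\xi$ depends only on the class of $\xi$ in $Y$. So these maps into $A_*$ form a relatively compact family.

*Choice of a direction.* For a unit vector $v\in\mathbb C^m$, let $\beta(\xi)$ be the distance from $\partial_v^2\Theta_\xi(0)$ to the tangent space of $A$ at $\Theta_\xi(0)$. This is a continuous function on $Y$. Its zero set is analytic, being the locus where $\partial_v^2\Theta$ is tangent to $A$.

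Since $A$ is not linear, $\beta\not\equiv0$ for generic $v$. Choose such a $v$ tangent to none of the countably many proper abelian subvarieties. Every line $\xi+\mathbb Cv$ is then Zariski dense in $Y$, so $\beta$ has discrete zeros on it. By compactness there is $\beta_0>0$ such that
$$\text{for each }\xi\text{ there is }\tau\in[1,1.1]\text{ with }\beta(\xi+tv)>\beta_0\text{ for }|t|=\tau.\tag{7}$$

*The deformation.* Choose $\phi$, $O$, $X$ and $z=\log\phi$ as in Section 6. On the universal cover of a neighbourhood of $V$, write $f=a\Theta(\xi)$ with $a$ and $\xi$ holomorphic. Holomorphic 1-forms realize arbitrary periods, so there is a holomorphic $b$ on this cover with $b+\langle v,\xi\rangle$ single-valued.

With $w=\phi^N$, the map $ae^{bw}\Theta(\xi+wv)$ is single-valued. For large $N$ it has the right jets, and it equals $f+O(\rho^N)$ on $D_\rho$. Lemma 4.1 gives solutions $F_N$ on $D_r$ with
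$$dF_N/dz=a_Ne^{bw}\Theta(\xi+wv)\quad\text{on }X.$$
Along horizontal segments, choose branches of $\log a_N$, $b$ and $\xi$ that are uniformly bounded together with their derivatives. Integration shows that $F_N-F\to0$ uniformly on $\{|w|\le T\}$ for each fixed $T$.

*Asymptotics.* Let $x\in X$ have $|w|>T$, with $T$ large. Let $x'\in bD_1$ lie on its horizontal segment, and put $I=F_N(x)-F_N(x')$. All estimates below are uniform in $N$ and $x$.

Parametrize the segment backwards by $w(s)=w-s/\bar w$, for $0\le s\le|w|^2-|w|$. Then $-dz=ds/(N(|w|^2-s))$. At $x$, put
$$\xi_*=\xi+wv,\qquad\kappa=\frac{a_Ne^{bw+|\xi_*|^2/2}}{N|w|^2}.$$

Up to a bounded term, $\log|dF_N/dz|$ equals $|\xi+wv|^2/2+\operatorname{Re}(bw)$. Along the segment, this function has derivative $t+O(1)$ with respect to $t=|w(s)|$. Hence the range $s\ge|w|^{1/2}$ contributes
$$O\big(|\kappa||w|^3e^{-|w|^{1/2}/3}\big)=O(|\kappa||w|^{-3})$$
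to $I$.

For $s\le|w|^{1/2}$, the argument of $\Theta$ is $\xi_*+\eta(s)$, where
$$\eta(s)=-sv/\bar w+O(s|w|^{-2}),\qquad\langle\eta(s),\xi_*\rangle=-s+O(s/|w|).$$
Consequently
$$I=\kappa\int_0^{|w|^{1/2}}e^{-s}\big(1+O(s/|w|)\big)\Theta_{\xi_*}(\eta(s))\,ds+O(|\kappa||w|^{-3}).$$

The weight in this integral is a complex scalar. Normalize it to have integral one; this replaces $\kappa$ by $\kappa'=\kappa(1+O(1/|w|))$. Let $\eta_0=-v/\bar w+O(|w|^{-2})$ be the weighted mean of $\eta$, and expand $\Theta_{\xi_*}$ at $\eta_0$. The linear term integrates to zero. Since $\int_0^\infty(s-1)^2e^{-s}ds=1$, we obtain
$$I=\kappa'\Big(\Theta_{\xi_*}(\eta_0)+\frac{\partial_v^2\Theta_{\xi_*}(0)}{2\bar w^2}+O(|w|^{-3})\Big).$$
It follows that
$$|I|\asymp|\kappa|,\qquad\operatorname{dist}(I,A)=\frac{|\kappa|}{2|w|^2}\big(\beta(\xi_*)+O(1/|w|)\big).\tag{8}$$

*Avoiding the ball.* Suppose that $R$ is given. We have $F_N(x)=F(x')+I+o(1)$, and $\operatorname{dist}(F,A)\ge R+2\varepsilon$ on $bD_1$ for some $\varepsilon>0$.

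If $|I|>\max_V|F|+R+1$, then $|F_N(x)|>R$. Otherwise (8) gives $\operatorname{dist}(I,A)=O(T^{-2})$, which is less than $\varepsilon$ for large $T$. As $A=-A$, again $|F_N(x)|>R$ for large $N$. On $\{|w|\le T\}\setminus\mathring W$ the same inequality follows from uniform convergence.

*The new boundary.* Fix $r'\in(1,r)$ with $L\subset\mathring D_{r'}$. Along $bD_{r'}$ choose points spaced at $|dw|$-distance $1+o(1)$. Around each take the disc, in the local coordinate $w$, whose radius is given by (7) for the value of $\xi_*$ at that point.

On each disc $\xi$ varies by $o(1)$, so $\beta(\xi_*)>\beta_0/2$ on its boundary circle. Also $|\kappa|\ge e^{|w|^2/3}$ there for large $N$. By (8), $\delta_{F_N}\to\infty$ uniformly on these circles.

The open discs cover $bD_{r'}$, so their union with $D_{r'}$ is bounded by arcs of the circles. Rounding the corners gives $V^*$. ∎

## 8. Proofs of the theorems

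### Theorem 1: (1) implies (3)

After deforming the datum near a point if necessary, we may assume $K\ne\emptyset$. Choose a small smoothly bounded Runge neighbourhood $V_0$ of $K$ with $bV_0\cap\Lambda=\emptyset$. Add to $\Lambda$ a point in each component, preserving injectivity of $F_0|_\Lambda$ if it holds. By Lemma 4.2, approximate $F_0$ by a generic solution $F^0$ on $V_0$.

Exhaust $M$ by connected domains $V_1\Subset V_2\Subset\cdots$ with $V_0\subset\mathring V_1$. Suppose that a generic solution $F^j$ on $V_j$ is given. Extend it by $F_0$ to small discs around the points of $\Lambda\cap(V_{j+1}\setminus V_j)$. The spines of these discs have no edges.

Apply Lemma 4.3 with $\Omega=G\times A_*$, then Proposition 5.2, and then Lemma 4.4 if applicable. This gives a generic solution $F^{j+1}$ on $V_{j+1}$, as close as we wish to $F^j$ on $V_j$. All paths from $V_j$ to $bV_{j+1}$ have length greater than $1$ for it.

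Let the errors decrease fast enough that, on each $V_j$, all later derivatives stay in a compact subset of $A_*$, and the length bounds and embedding properties survive in the limit. The limit $F$ is a complete $A$-immersion with the required approximation, jets and injectivity.

The maps $(F,f)$ and $(F_0,f_0)$ induce the same homomorphism on the fundamental group based at a point of $\Lambda$. Since $M$ has the homotopy type of a graph, they are homotopic. ∎

### Theorems 2 and 3

For $R>0$ the set $\{\delta>R\}$ is admissible.

In Theorem 2, the map $\widetilde G\to\mathbb C^2$ is a bundle with connected fibres. So $\widetilde\Omega$ fibres, with connected fibres, over the complement of the proper analytic set $\{\pi_*v=0\}$ in the universal cover of $A_*$. This complement is connected.

In Theorem 3, any two points of $\{\operatorname{dist}(\cdot,A)>R\}$ can be joined by moving outwards radially and following a large dilate of a path in $\mathbb C^n\setminus A$.

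For Theorem 2 we also need suitable discs at the interpolation points. Given $v\in A_*$ and $c\in\mathbb C^2\setminus\{0\}$, there is a holomorphic disc $\alpha$ in a chart of $A_*$ with $\alpha(0)=v$ and $\det(c,\pi_*\alpha)\ne0$ on the unit circle. Its translates in the chart serve for nearby $(v,c)$. By compactness of $Y$ and scaling, there is a uniform $\eta\in(0,1/2)$ for which we can always achieve
$$|\det(c,\pi_*\alpha)|>2\eta|c||\pi_*\alpha|\quad\text{on the unit circle}.$$

Take $v=f_0(\lambda)$ and $c=\pi F_0(\lambda)\neq0$. In this chart, and in a coordinate $z$ centred at $\lambda$, set
$$f(z)=\alpha\big((z/\varepsilon)^{k(\lambda)+1}\big)+f_0(z)-f_0(0),\qquad|z|\le\varepsilon.$$
For small $\varepsilon$, this integrates to a solution with $|P|>\eta|c|$ on the disc and $\delta_F>\eta|c|$ on its boundary.

Choose a compact exhaustion $(L_j)$ of $M$. In Theorem 2 put
$$R_j=\min\Big\{j,\ \eta\inf_{\Lambda\setminus L_j}|\pi F_0|\Big\},$$
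with $L_1$ so large that $R_1>0$. In Theorem 3 take $L_1\supset\Lambda$ and $R_j=j$. In both cases $R_j\to\infty$.

Starting from $F^0$, Lemma 4.3 and Proposition 6.1 give a generic solution $F^1$ on a connected domain $V_1\supset L_1$ with $\delta_{F^1}>1$ on $bV_1$.

Suppose that $F^j$ is given on $V_j\supset L_j$, with $\delta_{F^j}>j$ on $bV_j$. Choose a connected domain $V'$ containing $V_j\cup L_{j+1}$ in its interior. Add the discs just constructed at the new points of $\Lambda\cap V'$. Apply Lemma 4.3 with $\Omega=\{\delta>R_j\}$, then Proposition 6.1, and then Lemma 4.4 if applicable. We obtain $F^{j+1}$ on a domain $V_{j+1}\supset L_{j+1}$, close to $F^j$ on $V_j$, with
$$\delta_{F^{j+1}}>j+1\ \text{ on }bV_{j+1},\qquad|\pi\circ F^{j+1}|>R_j\ \text{ on }V_{j+1}\setminus\mathring V_j.$$

Pass to the limit as before. The map $\pi\circ F$ is proper. Since $|d(\pi\circ F)|\le\|\pi_*\|\,|f\theta|$, the immersion $F$ is also complete. ∎

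### Theorem 1: the converse

Clearly (3) implies (2). Assume (2), and let $g_0:M\to Y$ be continuous and holomorphic near $K\cup\Lambda$. Choose a small smoothly bounded Runge neighbourhood $V$ of $K$ with $bV\cap\Lambda=\emptyset$. Lift $g_0$ to a continuous map $f_0:M\to A_*$ that is holomorphic near $V\cup\Lambda$. We must make $f_0\theta$ integrable without changing $[f_0]$.

Fix a component $V'$ of $V$. Work in the simply connected group whose Lie algebra is generated by $f_0(\mathring V')$. Lemma 3.1 gives a regular word with product $1$ and letters in $\mathbb C^*f_0(x_j)$, for some points $x_j\in\mathring V'$. By regularity, we can move the $x_j$ slightly and rescale the letters so that the product remains $1$.

Hence we can assign such a sequence of points to each loop of a bouquet onto which $V'$ retracts, with all points distinct. After an isotopy of the bouquet, each loop passes through its own points in order.

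Lemma 3.2 gives a continuous $u$ on the bouquet such that $e^uf_0$ is full, in this subalgebra, and has trivial holonomy on each loop. Mergelyan approximation and the argument of Lemma 4.1 make $u$ holomorphic near $V'$ while keeping the holonomies trivial.

Do this for every component, and extend $u$ continuously to $M$, with $u=0$ near $\Lambda\setminus V$. Then $e^uf_0\theta=F_0^{-1}dF_0$ near $V\cup\Lambda$ for a holomorphic map $F_0$ into $G$. Extending $F_0$ continuously gives a datum on the Runge set $V$.

Apply (2), with the interpolation orders raised by one. The map $[f]:M\to Y$ is holomorphic, homotopic to $g_0$, close to it on $K$, and has the prescribed jets. Thus $Y$ is Oka-1. ∎

### Corollary 4

If Runge approximation holds, approximate a directed disc with nonconstant $[f]$ by an entire $A$-immersion. This gives a nonconstant holomorphic map $\mathbb C\to Y$, so the genus is at most one. Conversely, curves of genus zero and one are Oka, and Theorems 2 and 3 apply respectively. The remaining cone in $\mathbb C^3$, namely $\mathbb C^3$ itself, is covered by Theorem 2. ∎

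## References

- [AC] A. Alarcón, I. Castro-Infantes, *Interpolation by conformal minimal surfaces and directed holomorphic curves*, Anal. PDE 12 (2019).
- [AF1] A. Alarcón, F. Forstnerič, *Null curves and directed immersions of open Riemann surfaces*, Invent. Math. 196 (2014).
- [AF2] A. Alarcón, F. Forstnerič, *Oka-1 manifolds*, Math. Z. 311 (2025).
- [AFL1] A. Alarcón, F. Forstnerič, F. J. López, *Holomorphic Legendrian curves*, Compos. Math. 153 (2017).
- [AFL2] A. Alarcón, F. Forstnerič, F. J. López, *Every meromorphic function is the Gauss map of a conformal minimal surface*, J. Geom. Anal. 29 (2019).
- [AFL3] A. Alarcón, F. Forstnerič, F. J. López, *Minimal Surfaces from a Complex Analytic Viewpoint*, Springer, 2021.
- [AH] A. Alarcón, J. Hidalgo, *Holomorphic null curves in the special linear group*, arXiv:2503.15137.
- [AL] A. Alarcón, F. Lárusson, *Regular immersions directed by algebraically elliptic cones*, arXiv:2312.02795.
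- [AV] A. Alarcón, T. Vrhovnik, *The Mittag-Leffler theorem for proper minimal surfaces and directed meromorphic curves*, arXiv:2411.16268.
- [ADGWX] S. An, Y.-H. Du, B. Guo, P.-C. Wang, S.-Y. Xie, *A local approximation characterization of Oka manifolds*, arXiv:2610.10475.
- [BDPP] S. Boucksom, J.-P. Demailly, M. Păun, T. Peternell, *The pseudo-effective cone of a compact Kähler manifold and varieties of negative Kodaira dimension*, J. Algebraic Geom. 22 (2013).
- [DGX] Y.-H. Du, B. Guo, S.-Y. Xie, *Algebraic approximation and Oka maps for rationally connected fibrations*, arXiv:2609.11883.
- [F] F. Forstnerič, *Stein Manifolds and Holomorphic Mappings*, 2nd ed., Springer, 2017.
- [FL] F. Forstnerič, F. Lárusson, *The parametric h-principle for minimal surfaces in $\mathbb R^n$ and null curves in $\mathbb C^n$*, Comm. Anal. Geom. 27 (2019).
- [I] O. Ivrii, *Prescribing inner parts of derivatives of inner functions*, J. Anal. Math. 139 (2019).
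- [Sa] F. Sakai, *Degeneracy of holomorphic maps with ramification*, Invent. Math. 26 (1974).
- [Sc] I. Schur, *Einige Sätze über Primzahlen mit Anwendungen auf Irreduzibilitätsfragen I*, Sitzungsber. Preuss. Akad. Wiss. (1929).
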